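\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Arbitrary row contractions on noncommutative varieties]
{Characteristic functions of arbitrary row contractions on noncommutative varieties}
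\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu proved that the constrained characteristic function classifies the completely non-coisometric row contractions on a noncommutative variety. We give a model and a complete unitary invariant without this hypothesis, and we study when the characteristic function alone is enough. For commuting tuples annihilated by a polynomial ideal with zero set $Z$, it classifies all row contractions without coisometric direct summand if and only if each connected component of $Z\cap\BB_n$ is a point or a nonsingular analytic disc. For homogeneous noncommutative constraints, it does so if and only if all coisometric solutions lie on one complex line. When either criterion fails, a continuum of inequivalent irreducible tuples share one characteristic function.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Po-I} and \cite{Po-II}, Popescu extended the Sz.-Nagy--Foia\c s model theory \cite{SzF} to row contractions $T=[T_1,\ldots,T_n]$ annihilated by a WOT-closed two-sided ideal $J$ of the noncommutative analytic Toeplitz algebra $F_n^\infty$. The main theorem of \cite{Po-II} says that the constrained characteristic function $\Theta_{J,T}$ determines $T$ up to unitary equivalence, and yields a model for $T$, provided that $T$ is {\it completely non-coisometric} (c.n.c.). This means that no vector $h\neq0$ satisfies $\sum_{|\alpha|=k}\|T_\alpha^*h\|^2=\|h\|^2$ for all $k$.

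For a single contraction much less is needed, since it is enough to discard a direct summand. In several variables, a {\it coisometric summand} of $T$, that is, a reducing subspace on which $\sum_i T_iT_i^*=I$, contributes only zero columns to $\Theta_{J,T}$. The natural question is therefore whether $\Theta_{J,T}$ classifies the constrained row contractions which have no coisometric summand. We show that the answer depends on the geometry of the variety, and we find it for all commutative algebraic varieties and all homogeneous noncommutative ones.

Section 1 contains the notation and the construction of a row contraction $E_\Theta$ from a multi-analytic operator $\Theta$. We call $E_\Theta$ the {\it residual tuple} of $\Theta$. In Section 2, we show that the constrained row contractions with characteristic function $\Theta$, up to zero columns, are parametrized by the coisometric extensions of $E_\Theta$ which satisfy the same constraints. This gives a model and a complete unitary invariant with no c.n.c.\ assumption. The situation of \cite{Po-II} is the one in which the extension is trivial.

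In Section 3, we prove that, for arbitrary polynomial constraints, a tuple is determined by its characteristic function if and only if this extension is unique up to direct summands. The criterion holds for all c.n.c.\ tuples. It holds for no others if $n\ge2$ and there are no constraints, but it does hold for further commuting tuples, for every $n$.

The main result is Theorem \ref{main}. Consider the commuting row contractions annihilated by an ideal of $\CC[z_1,\ldots,z_n]$ with zero set $Z$, and let $\BB_n$ be the open unit ball of $\CC^n$. {\it The characteristic function is a complete unitary invariant for those without coisometric summand if and only if every connected component of $Z\cap\BB_n$ is a point or a complex submanifold biholomorphic to the unit disc.} Thus the theorem of \cite{Po-II} extends to this larger class under the constraint $T_2=T_1^2$ or $T_2^2=0$, but not under $T_2^3=T_1^2$ or $T_1T_2=\frac14I$. Section 5 solves the same problem for homogeneous noncommutative constraints, including the $q$-commutation relations.

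Let us compare these results with earlier work. The c.n.c.\ case was treated in \cite{Po-charact} without constraints, and in \cite{BES} and \cite{BT} for commuting tuples. De Branges--Rovnyak models for c.n.c.\ row contractions are given in \cite{MR} and, recently, by Martin and Sampat \cite{MS}. The closest results beyond that case are due to Ball and Vinnikov \cite{BV}, for completely nonunitary row contractions without constraints, and to Ball and Bolotnikov \cite{BB}, for a class of commuting ones. Both works supplement the characteristic function with further invariants, and that idea is theirs. What Section 2 adds is a description of exactly which supplements occur on a given variety. This is what lets us decide when no supplement is needed. To our knowledge, the criteria of Sections 3--5 are new. The sources of the techniques we borrow are indicated where they are used.

\section{Constrained row contractions and residual tuples}

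In this section, we fix the classes of row contractions to be classified and define the residual tuple.

Let $n<\infty$, and let $\FF_n^+$ be the free semigroup with generators $g_1,\ldots,g_n$ and unit $g_0$. For $\alpha=g_{i_1}\cdots g_{i_k}$, write $|\alpha|=k$ and $T_\alpha=T_{i_1}\cdots T_{i_k}$. The full Fock space $F^2$ has orthonormal basis $\{e_\alpha\}$, with $e_{g_0}=1$. The left creation operators are $S_ie_\alpha=e_{g_i\alpha}$, and $F_n^\infty$ is the unital WOT-closed algebra they generate. A row contraction is a {\it coisometry} if $\sum_iT_iT_i^*=I$.

Throughout, $\cV$ and $J$ are given in one of the following two ways.
\begin{enumerate}
\item[(P)] $\cP$ is a set of noncommutative polynomials, $\cV$ is the class of all row contractions with $p(T)=0$ for $p\in\cP$, and $J$ is the WOT-closed two-sided ideal generated by $\{p(S):p\in\cP\}$.
\item[(W)] $J$ is any WOT-closed two-sided ideal of $F_n^\infty$, and $\cV$ is the class of all row contractions for which $p(S)\mapsto p(T)$ extends to a $w^*$-continuous homomorphism $f\mapsto f(T)$ on $F_n^\infty$ that vanishes on $J$.
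\end{enumerate}
By the functional calculus of \cite{Po-funct}, the tuples considered in \cite{Po-II} are the c.n.c.\ members of the classes (W). We denote by $\cV_0$ the class of those $T\in\cV$ which have no nonzero coisometric summand. Every $T\in\cV$ is the direct sum of a coisometry and a member of $\cV_0$.

Put $\cN_J=F^2\ominus\overline{JF^2}$ and $B_i=P_{\cN_J}S_i|_{\cN_J}$. The space $\cN_J$ is co-invariant under the left and the right creation operators. For a row contraction $T$ on $\cH$, let $\cD_T\subseteq\cH$ and $\cD_{T^*}\subseteq\cH^{(n)}$ be the closures of the ranges of $\Delta_T=(I-TT^*)^{1/2}$ and $(I-T^*T)^{1/2}$. The Poisson kernel
$$
K_T:\cH\to F^2\otimes\cD_T,\qquad K_Th=\sum_\alpha e_\alpha\otimes\Delta_TT_\alpha^*h,
$$
satisfies
\begin{equation}\label{poisson}
K_TT_i^*=(S_i^*\otimes I)K_T,\qquad
I-K_T^*K_T=\text{SOT-}\lim_{k\to\infty}\sum_{|\alpha|=k}T_\alpha T_\alpha^*.
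\end{equation}
In particular, $T$ is c.n.c.\ if and only if $\ker K_T=\{0\}$. The characteristic function $\Theta_T:F^2\otimes\cD_{T^*}\to F^2\otimes\cD_T$ of \cite{Po-charact} is multi-analytic, that is, it intertwines the operators $S_i\otimes I$. We shall use only the following facts about it (see \cite{Po-I}, \cite{Po-II}):
\begin{equation}\label{factor}
I-\Theta_T\Theta_T^*=K_TK_T^*,\qquad
\Theta_T^*(\cN_J\otimes\cD_T)\subseteq\cN_J\otimes\cD_{T^*}.
\end{equation}
The constrained characteristic function is $\Theta_{J,T}=P_{\cN_J\otimes\cD_T}\Theta_T|_{\cN_J\otimes\cD_{T^*}}$.

\begin{lemma}\label{class}
\begin{enumerate}
\item[(i)] $\cV$ is closed under finite direct sums and contains $[B_1\otimes I,\ldots,B_n\otimes I]$.
\item[(ii)] Let $T\in\cV$ and let $T'$ be a row contraction. If $XT_i'=T_iX$ for all $i$ and some injective $X$, or if $T_i'X=XT_i$ for all $i$ and some $X$ with dense range, then $T'\in\cV$.
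\item[(iii)] If $T\in\cV$, then $K_T\cH\subseteq\cN_J\otimes\cD_T$, and $I-\Theta_{J,T}\Theta_{J,T}^*=K_TK_T^*$ on $\cN_J\otimes\cD_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $f\mapsto P_{\cN_J}f|_{\cN_J}\otimes I$ is a $w^*$-continuous homomorphism vanishing on $J$.

Part (ii) is clear in case (P). In case (W), let $p_k(S)$ be the Ces\`aro means of $f\in F_n^\infty$. By the noncommutative von Neumann inequality \cite{Po-von}, the sequence $p_k(T')$ has a WOT-cluster point $\pi(f)$ of norm at most $\|f\|$. It is the only operator with $X\pi(f)=f(T)X$, respectively $\pi(f)X=Xf(T)$. This uniqueness shows that $\pi$ is a homomorphism which extends the polynomial calculus, vanishes on $J$, and is $w^*$-continuous on bounded sets. By the Krein--\v Smulian theorem, it is $w^*$-continuous.

By \eqref{poisson}, we have $K_T^*(f\otimes I)=f(T)K_T^*$ for polynomials $f$ and, in case (W), for all $f\in F_n^\infty$. In both cases, $K_T^*(f\otimes I)=0$ for $f$ in a WOT-dense subset of $J$. This gives the inclusion in (iii). The equality follows by compressing \eqref{factor}.
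\end{proof}

Let $\Theta:\cN_J\otimes\cD_*\to\cN_J\otimes\cD$ and $\Theta':\cN_J\otimes\cD'_*\to\cN_J\otimes\cD'$ be contractions which are multi-analytic with respect to $B_1,\ldots,B_n$. They {\it coincide} if $(I\otimes\tau)\Theta=\Theta'(I\otimes\tau_*)$ for some unitaries $\tau$ and $\tau_*$. As in \cite{BES}, they {\it coincide weakly} if
\begin{equation}\label{weak}
(I\otimes\tau)\Theta\Theta^*=\Theta'\Theta'^*(I\otimes\tau)
\end{equation}
for some unitary $\tau:\cD\to\cD'$. Unitarily equivalent tuples have coinciding characteristic functions. Our uniqueness theorems assume only weak coincidence, while the counterexamples of Sections 4 and 5 have coincidence in the strict sense.

The de Branges--Rovnyak space $\cH(\Theta)$ is the range of $(I-\Theta\Theta^*)^{1/2}$, with the range norm $\|\cdot\|_\Theta$. The inclusion $j:\cH(\Theta)\to\cN_J\otimes\cD$ satisfies $jj^*=I-\Theta\Theta^*$. For $f\in F^2\otimes\cD$, let $f(0)\in\cD$ be the coefficient of $e_{g_0}$. We call $\Theta$ {\it admissible} if $\{f(0):f\in\cH(\Theta)\}$ is dense in $\cD$, the space $\cH(\Theta)$ is invariant under each $B_i^*\otimes I$, and the restrictions $A_i^*:=(B_i^*\otimes I)|_{\cH(\Theta)}$ satisfy
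\begin{equation}\label{dq}
\sum_i\|A_i^*f\|_\Theta^2\le\|f\|_\Theta^2-\|f(0)\|^2,\qquad f\in\cH(\Theta).
\end{equation}
In the commutative case, the last two conditions appear in the realization theory of Ball, Bolotnikov, and Fang \cite{BBF}.

Assume that $\Theta$ is admissible, and set
$$
\Gamma=(I-j^*j)^{1/2}\in B(\cH(\Theta)),\qquad\cR=\overline{\Gamma\cH(\Theta)}.
$$
Thus $\|\Gamma f\|_\Theta^2=\|f\|_\Theta^2-\|f\|^2$. In the Fock space norm, \eqref{dq} is an equality. Subtracting this equality from \eqref{dq}, we get $\sum_i\|\Gamma A_i^*f\|_\Theta^2\le\|\Gamma f\|_\Theta^2$. Hence
$$
E_i^*\Gamma f=\Gamma A_i^*f,\qquad f\in\cH(\Theta),
$$
defines a row contraction $E_\Theta=[E_1,\ldots,E_n]$ on $\cR$, the {\it residual tuple} of $\Theta$. If \eqref{weak} holds, then $\Theta'$ is admissible too, and $I\otimes\tau$ restricts to a unitary $u_\tau:\cH(\Theta)\to\cH(\Theta')$ which carries $A_i,\Gamma,\cR,E_i$ to the corresponding objects for $\Theta'$.

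By an {\it extension} of $E_\Theta$ we always mean a coisometry $C\in\cV$, acting on a space $\cR\oplus\cL$, such that $C_i|_\cR=E_i$ for all $i$. It is {\it reduced} if no nonzero subspace of $\cL$ reduces $C$. Two extensions are {\it isomorphic} if they are intertwined by a unitary which is the identity on $\cR$.

\section{A model for arbitrary constrained row contractions}

In this section, we describe all members of $\cV$ with a given characteristic function and classify them.

Given an admissible $\Theta$ and an extension $C$ of $E_\Theta$ on $\cR\oplus\cL$, define $\TT=\TT(\Theta,C)$ on $\cH(\Theta)\oplus\cL$ by
\begin{equation}\label{model-def}
\TT_i^*(f\oplus l)=A_i^*f\oplus P_\cL C_i^*(\Gamma f\oplus l).
\end{equation}

\begin{theorem}\label{model}
A contractive multi-analytic operator $\Theta$ coincides weakly with $\Theta_{J,T}$ for some $T\in\cV$ if and only if $\Theta$ is admissible and $E_\Theta$ has an extension. In this case, the tuples $T$ with this property are, up to unitary equivalence, exactly the tuples $\TT(\Theta,C)$.

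Moreover, $\TT(\Theta,C)$ belongs to $\cV_0$ if and only if $C$ is reduced, and it is c.n.c.\ if and only if $\cL=\{0\}$.
\end{theorem}

\begin{proof}
Let $C$ be an extension of $E_\Theta$. The operator $\Lambda=\Gamma\oplus I:\cH(\Theta)\oplus\cL\to\cR\oplus\cL$ has dense range. Since $P_\cR C_i^*=E_i^*P_\cR$, we have
\begin{equation}\label{asym}
\Lambda\TT_i^*=C_i^*\Lambda .
\end{equation}
The map sending $h=f\oplus l$ to $jf\oplus\Lambda h$ is therefore an isometry which intertwines $\TT_i^*$ with $(B_i^*\otimes I)\oplus C_i^*$. It follows that
$$
\|h\|^2-\sum_i\|\TT_i^*h\|^2=\|f(0)\|^2 .
$$
So $\TT$ is a row contraction, and $\TT\in\cV$ by Lemma \ref{class}. Also, $\Delta_\TT h\mapsto f(0)$ extends to a unitary from $\cD_\TT$ onto $\cD$. With this identification,
\begin{equation}\label{Kj}
K_\TT(f\oplus l)=\sum_\alpha e_\alpha\otimes\big((S_\alpha^*\otimes I)f\big)(0)=jf .
\end{equation}
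By Lemma \ref{class}(iii), $\Theta_{J,\TT}$ and $\Theta$ coincide weakly.

Conversely, let $T\in\cV$ act on $\cH$. Using $u_\tau$, we may assume that $\Theta=\Theta_{J,T}$. Put $\cL=\ker K_T$. Since $K_TK_T^*=jj^*$, we can identify $\cH$ with $\cH(\Theta)\oplus\cL$ in such a way that $K_T(f\oplus l)=jf$. Then $f(0)=\Delta_T(f\oplus l)$. By \eqref{poisson}, $\cH(\Theta)$ is invariant under $B_i^*\otimes I$, and the first component of $T_i^*(f\oplus l)$ is $A_i^*f$. Consequently,
$$
\sum_i\|A_i^*f\|_\Theta^2\le\sum_i\|T_i^*(f\oplus0)\|^2=\|f\|_\Theta^2-\|f(0)\|^2,
$$
and $\Theta$ is admissible.

We now use the usual asymptotic coisometry of $T$, as in the dilation theory of \cite{SzF} and \cite{Po-I}. By \eqref{poisson}, the operator $Q=I-K_T^*K_T=\Lambda^*\Lambda$ satisfies $\sum_iT_iQT_i^*=Q$. Hence $C_i^*\Lambda=\Lambda T_i^*$ defines a coisometry $C$ on $\cR\oplus\cL$, and $C\in\cV$ by Lemma \ref{class}(ii). The $\cR$-component of this relation gives $P_\cR C_i^*=E_i^*P_\cR$, so $C$ is an extension of $E_\Theta$. The $\cL$-component gives $T=\TT(\Theta,C)$.

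By \eqref{Kj}, $\ker K_\TT=\cL$, so $\TT$ is c.n.c.\ exactly when $\cL=\{0\}$. The coisometric summands of $\TT$ are its reducing subspaces contained in $\cL$. For $l\in\cL$, we have $\TT_i^*l=C_i^*l$ and $\TT_il=\Gamma P_\cR C_il\oplus P_\cL C_il$. Since $\Gamma$ is injective on $\cR$, a subspace of $\cL$ reduces $\TT$ if and only if it reduces $C$.
\end{proof}

We write $C_T$ for the extension associated with $T$ in this proof. The next theorem says that the pair $(\Theta_{J,T},C_T)$ is a complete unitary invariant on all of $\cV$.

\begin{theorem}\label{invariant}
The tuples $\TT(\Theta,C)$ and $\TT(\Theta',C')$ are unitarily equivalent if and only if there are a unitary $\tau$ satisfying \eqref{weak} and a unitary $v:\cL\to\cL'$ such that
$$
(u_\tau|_\cR\oplus v)C_i=C_i'(u_\tau|_\cR\oplus v),\qquad i=1,\ldots,n.
$$
\end{theorem}

\begin{proof}
If $\tau$ and $v$ exist, then $u_\tau\oplus v$ intertwines the two models, by \eqref{model-def}. Conversely, let a unitary $U$ intertwine the models $\TT$ and $\TT'$. Its restriction to the defect space is a unitary $\tau:\cD\to\cD'$ with $K_{\TT'}U=(I\otimes\tau)K_\TT$. By \eqref{Kj}, relation \eqref{weak} holds, $U\cL=\cL'$, and $U=u_\tau\oplus v$ with $v=U|_\cL$. Thus $\Lambda'U=(u_\tau|_\cR\oplus v)\Lambda$. The conclusion follows from \eqref{asym}, because $\Lambda$ has dense range.
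\end{proof}

In the commutative case we need a theorem of Athavale \cite{At}: {\it if $C$ is a commuting coisometry on $\cK$, then there are commuting normal operators $N_1,\ldots,N_n$ on a space containing $\cK$ such that $\sum_iN_i^*N_i=I$ and $N_i^*|_\cK=C_i^*$.} Such a normal tuple $N$ is called a spherical unitary.

\begin{corollary}
Let $\cV$ be the class of all commuting row contractions. Then $\Theta$ coincides weakly with the characteristic function of a member of $\cV$ if and only if it is admissible and there is a spherical unitary $N$ such that $p(E_\Theta)=P_\cR p(N)|_\cR$ for all polynomials $p$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{model} and Athavale's theorem. Given $N$, let $C$ be its compression to $\bigvee_\alpha N_\alpha^*\cR$. This is a commuting coisometry. For $x,y\in\cR$, we have $\langle C_ix,N_\alpha^*y\rangle=\langle E_\alpha E_ix,y\rangle=\langle E_ix,N_\alpha^*y\rangle$. So $C$ is an extension of $E_\Theta$.
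\end{proof}

\section{Row contractions determined by their characteristic functions}

In this section, we study when the second invariant $C_T$ can be omitted. We say that $T\in\cV_0$ is {\it determined} if every $T'\in\cV_0$ for which $\Theta_{J,T'}$ coincides weakly with $\Theta_{J,T}$ is unitarily equivalent to $T$.

For an extension $C$ of a residual tuple $E$, put
$$
\Psi_C(\alpha,\beta)=P_\cR C_\alpha C_\beta^*|_\cR,\qquad\cK_C=\bigvee_\alpha C_\alpha^*\cR .
$$
Call $C$ {\it minimal} if $\cK_C=\cR\oplus\cL$. Minimal extensions are reduced, and two of them are isomorphic if and only if they have the same kernel $\Psi_C$. The compression of any extension $C$ to $\cK_C$ is a minimal extension with the same kernel. If $C$ is reduced and $\cK_C$ reduces $C$, then $C$ is minimal.

\begin{theorem}\label{criterion}
Let $T\in\cV_0$, and let $E$ be the residual tuple of $\Theta_{J,T}$. If all reduced extensions of $E$ are isomorphic, then $T$ is determined. In case {\rm(P)}, the converse is also true.
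\end{theorem}

\begin{proof}
The first assertion follows from Theorems \ref{model} and \ref{invariant}. For the converse, we must exclude the possibility that symmetries of $\Theta_{J,T}$ permute different extensions transitively.

Let $\cS$ be the set of all kernels $\Psi_C$. It is convex: to obtain $t\Psi_C+(1-t)\Psi_{C'}$, embed $\cR$ in the space of $C\oplus C'$ by $x\mapsto\sqrt t\,x\oplus\sqrt{1-t}\,x$. We claim that $\cS$ is compact in the pointwise weak operator topology. Since the values of the kernels are contractions, it is enough to show that $\cS$ is closed. Any $\Psi$ in its closure is a positive definite kernel such that
$$
\Psi(\alpha,g_0)=E_\alpha,\qquad\sum_i\Psi(\alpha g_i,\beta g_i)=\Psi(\alpha,\beta),\qquad\sum_\gamma a_\gamma\Psi(\alpha\gamma,\beta)=0
$$
whenever $\sum_\gamma a_\gamma z_\gamma\in\cP$. Write $\Psi(\alpha,\beta)=V_\alpha^*V_\beta$, where the ranges of the operators $V_\beta:\cR\to\cK$ span $\cK$, and identify $\cR$ with its image under the isometry $V_{g_0}$. By the second relation, $C_i^*V_\beta=V_{\beta g_i}$ defines a coisometry $C$ on $\cK$. By the third, $C\in\cV$. By the first, $V_\alpha^*C_ix=E_\alpha E_ix=V_\alpha^*E_ix$ for $x\in\cR$, so $C_i|_\cR=E_i$. Thus $\Psi=\Psi_C\in\cS$.

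Suppose that $T$ is determined. By Theorems \ref{model} and \ref{invariant}, any two reduced extensions $C,C'$ are intertwined by a unitary $u\oplus v$, where $u\in B(\cR)$ commutes with each $E_i$. Since a minimal extension exists, all reduced extensions are minimal. Moreover, $\Psi_{C'}=u\Psi_Cu^*$, and $\Psi\mapsto u\Psi u^*$ is an affine bijection of $\cS$. By the Krein--Milman theorem, $\cS$ has an extreme point. Hence all its points are extreme, and $\cS$ is a singleton. So all reduced extensions are isomorphic.
\end{proof}

Part (i) of the next corollary contains the uniqueness theorem of \cite{Po-II}.

\begin{corollary}\label{cases}
Let $T\in\cV_0$, and let $E$ be the residual tuple of $\Theta_{J,T}$.
\begin{enumerate}
\item[(i)] $T$ is c.n.c.\ if and only if $\sum_iE_iE_i^*=I$. In this case, $T$ is determined.
\item[(ii)] If $n\ge2$ and $\cV$ is the class of all row contractions, then $T$ is determined only if it is c.n.c.
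\item[(iii)] If $\cV$ consists of commuting tuples and $\sum_iE_i^*E_i=I$, then $T$ is determined.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $T$ is c.n.c., then $E=C_T$ is a coisometry. If $E$ is a coisometry and $C$ is an extension, then $\sum_i\|P_\cL C_i^*x\|^2=\|x\|^2-\sum_i\|E_i^*x\|^2=0$ for $x\in\cR$. So $\cL$ reduces $C$, and the only reduced extension is $E$ itself.

(ii) If $T$ is not c.n.c., then $\Delta_E\ne0$. For $s=1,2$, define an extension on $\cR\oplus\ell^2(\cD_E)$ by
$$
C_i^*\big(x\oplus(d_0,d_1,\ldots)\big)=E_i^*x\oplus\delta_{is}(\Delta_Ex,d_0,d_1,\ldots).
$$
Since $\Psi_C(g_1,g_1)=E_1E_1^*+\delta_{1s}\Delta_E^2$, there are two nonisomorphic minimal extensions.

(iii) Let $C$ be a reduced extension on $\cK$, and let $N$ be given by Athavale's theorem. For $x\in\cR$, we have $P_\cK N_ix=E_ix$ and $\sum_i\|N_ix\|^2=\sum_i\|E_ix\|^2$, so $N_ix=E_ix$. Therefore $\cK_C=\bigvee_\alpha N_\alpha^*\cR$ reduces $N$, and hence $C$. Thus $C$ is minimal, and $\Psi_C(\alpha,\beta)=P_\cR N_\beta^*N_\alpha|_\cR=E_\beta^*E_\alpha$ does not depend on $C$.
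\end{proof}

\begin{remark}
Part (iii) applies to tuples which are not c.n.c., for every $n$. Let $\cV$ be the class of all commuting row contractions, so that $\cN_J$ is the Drury--Arveson space. Let $\iota$ be its inclusion in $L^2(\partial\BB_n)$, and let $N_i$ be multiplication by $z_i$ on $L^2(\partial\BB_n)$. Define $T_i^*$ as the restriction of $B_i^*\oplus N_i^*$ to $\{\iota^*g\oplus g:g\in L^2(\partial\BB_n)\}$. By \eqref{poisson}, $\|\Lambda(\iota^*g\oplus g)\|=\|g\|$. So $C_T$ is identified with $N$, the space $\cL$ with $\ker\iota^*\ne\{0\}$, and $\cR$ with the Hardy space $H^2(\partial\BB_n)$. This extension is minimal, and $\sum_iE_i^*E_i=I$.
\end{remark}

The hypothesis of the next result is the semi-Dirichlet property of Davidson and Katsoulis, in adjoint form. The idea that it forces uniqueness of extensions is theirs \cite{DK}.

\begin{proposition}\label{dirichlet}
Suppose that, for each coisometry $C\in\cV$, every product $C_\alpha C_\beta^*$ is a norm limit of operators $p(C)+q(C)^*$, where $p,q$ are polynomials. Then every $T\in\cV_0$ is determined.
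\end{proposition}

\begin{proof}
Let $C$ and $C'$ be reduced extensions of $E$. The hypothesis gives $C_iC_\beta^*\cR\subseteq\cK_C$, so $\cK_C$ reduces $C$. Thus $C$ is minimal, and so is $C'$. Applying the hypothesis to $C\oplus C'$, we see that $\Psi_C(\alpha,\beta)$ and $\Psi_{C'}(\alpha,\beta)$ are limits of the same sequence $p_k(E)+q_k(E)^*$. Hence $C$ and $C'$ are isomorphic, and Theorem \ref{criterion} applies.
\end{proof}

The counterexamples in the next two sections come from the following lemma.

\begin{lemma}\label{examples}
Fix $\lambda\in\BB_n$ and $0<r<1$. Let $C\in\cV$ be a coisometry on an infinite-dimensional space $\cK$, annihilated by some nonzero homogeneous noncommutative polynomial. Let $\xi$ be a unit vector with $C_i\xi=\lambda_i\xi$ and $\cK=\bigvee_\alpha C_\alpha^*\xi$. Put
$$
\Lambda=I-(1-r)P_{\CC\xi},\qquad T_i=\Lambda C_i\Lambda^{-1}.
$$
Then $T$ is an irreducible member of $\cV_0$ with $\dim\cD_T=1$. Up to coincidence, $\Theta_T$ and $\Theta_{J,T}$ do not depend on $(C,\xi)$. If two pairs $(C,\xi)$ give unitarily equivalent tuples $T$, then they have the same moments $\langle C_\alpha C_\beta^*\xi,\xi\rangle$.
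\end{lemma}

\begin{proof}
We have $\|\Lambda^{-1}k\|^2=\|k\|^2+(r^{-2}-1)|\langle k,\xi\rangle|^2$ and $\langle C_i^*\Lambda h,\xi\rangle=r\bar\lambda_i\langle h,\xi\rangle$. Hence
$$
\sum_i\|T_i^*h\|^2=\|\Lambda h\|^2+(1-r^2)|\lambda|^2|\langle h,\xi\rangle|^2=\|h\|^2-c^2|\langle h,\xi\rangle|^2,
$$
where $c=(1-r^2)^{1/2}(1-|\lambda|^2)^{1/2}$. Thus $T\in\cV$ and $\Delta_T=cP_{\CC\xi}$. A reducing subspace of $T$ must contain $\xi$ or be orthogonal to it, and $\xi$ is cyclic for $T_1^*,\ldots,T_n^*$. So $T$ is irreducible and belongs to $\cV_0$. A unitary which intertwines two such tuples maps $\CC\xi$ onto $\CC\xi'$. It therefore intertwines $\Lambda$ with $\Lambda'$ and $C$ with $C'$, which proves the last assertion.

Identify $\cD_T$ with $\CC$ by means of $\xi$. Since $T_i\xi=\lambda_i\xi$, we have $K_Th=c\langle h,\xi\rangle\sum_\alpha\bar\lambda_\alpha e_\alpha$. So the rank one operator $G=K_TK_T^*$ depends only on $\lambda$ and $r$. Let $\theta=\Theta_T|_{1\otimes\cD_{T^*}}$. By \eqref{factor} and multi-analyticity,
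$$
\theta\theta^*=\Theta_T\Theta_T^*-\sum_iS_i\Theta_T\Theta_T^*S_i^*=P_{\CC1}-G+\sum_iS_iGS_i^* .
$$
This operator has finite rank and depends only on $\lambda$ and $r$.

The separable space $\cD_{T^*}$ is infinite-dimensional. Otherwise, the images $t_i$ of $T_i$ in the Calkin algebra would satisfy $t_i^*t_k=\delta_{ik}1$. Then $p(t)^*p(t)=\sum_\gamma|a_\gamma|^21$ for every homogeneous $p=\sum_\gamma a_\gamma z_\gamma$, whereas $p(T)=0$ for some such $p\neq0$.

Consequently, for two pairs as in the lemma, $\theta\theta^*=\theta'\theta'^*$ and $\dim\ker\theta=\dim\ker\theta'=\aleph_0$. So $\theta=\theta'\tau_*$ for a unitary $\tau_*$, and multi-analyticity gives $\Theta_T=\Theta_{T'}(I\otimes\tau_*)$. The same relation holds for the compressions to $\cN_J$.
\end{proof}

For $\lambda=0$, the formula for $\theta\theta^*$ shows that the common characteristic function has the symbol
$$
\big[\,r,\ \sqrt{1-r^2}\,z_1,\ \ldots,\ \sqrt{1-r^2}\,z_n,\ 0,\ 0,\ \ldots\big].
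$$

\section{Commutative varieties}

In this section, we prove the main theorem. A {\it representing measure} for $\lambda\in\BB_n$ is a probability measure $\mu$ on $\partial\BB_n$ such that $\int p\,d\mu=p(\lambda)$ for all $p\in\CC[z]:=\CC[z_1,\ldots,z_n]$. Integrating the powers of $(1+\langle z,a\rangle)/2$, $a\in\partial\BB_n$, shows that such a measure has no atoms. The same is true of any measure on $\partial\BB_n$ which annihilates $\CC[z]$.

\begin{theorem}\label{main}
Let $\mathfrak a$ be any ideal of $\CC[z]$, let $Z\subseteq\CC^n$ be its zero set, and let $\cV$ be the class of commuting row contractions annihilated by $\mathfrak a$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] Two members of $\cV_0$ are unitarily equivalent if and only if their constrained characteristic functions coincide weakly.
\item[(b)] Two irreducible tuples $T,T'\in\cV_0$ with $\dim\cD_T=\dim\cD_{T'}=1$ are unitarily equivalent whenever $\Theta_{J,T}$ and $\Theta_{J,T'}$ coincide.
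\item[(c)] Each point of $Z\cap\BB_n$ has at most one representing measure carried by $Z\cap\partial\BB_n$.
\item[(d)] Each connected component of $Z\cap\BB_n$ is a point or a complex submanifold biholomorphic to the unit disc $\DD$.
\item[(e)] The real parts of polynomials are uniformly dense in $C_{\mathbb R}(Z\cap\partial\BB_n)$.
\end{enumerate}
If they fail, then $\cV_0$ contains a continuum of mutually inequivalent irreducible tuples with $\dim\cD_T=1$ whose characteristic functions all coincide.
\end{theorem}

The implication (c)$\Rightarrow$(d) is in the spirit of Wermer's theorem on analytic discs \cite{We}, and (d)$\Rightarrow$(e) is a theorem of Walsh--Lebesgue type. We prove both, since $Z$ may be reducible, singular on the sphere, or tangent to it.

We first collect some standard facts on curves. Let $W\subset\CC^n$ be an algebraic set of pure dimension one, and let $\nu:X\to W$ be its normalization. Then $X$ is a smooth affine curve, so it is a finite disjoint union of open Riemann surfaces, and the algebra $\CC[X]$ of regular functions is dense in the holomorphic functions on $X$. The map $\nu$ is proper and surjective, has finite fibers, and is biholomorphic over the complement of the finite set $\operatorname{Sing}W$. In particular, $\nu_*$ is a bijection between the atomless measures on $X$ and those on $W$. The conductor ideal
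$$
\mathfrak c=\{p\in\CC[z]:(p\circ\nu)\,\CC[X]\subseteq\CC[z]\circ\nu\}
$$
has zero set $\operatorname{Sing}W$. Put
$$
\Omega=\{|\nu|<1\},\qquad\Sigma=\{|\nu|=1\},\qquad M=\Omega\cup\Sigma .
$$
The function $|\nu|^2$ is subharmonic and is not constant on any open set, so it has no local maximum. Hence the compact set $M$ has interior $\Omega$, and $X\setminus M$ has no relatively compact component. Bishop's theorem \cite{Bi} says that, under the latter condition, the holomorphic functions on $X$ are uniformly dense in the algebra $A(M)$ of continuous functions on $M$ which are holomorphic in its interior. Thus
\begin{equation}\label{bishop}
\CC[X]\ \text{ is dense in }\ A(M).
\end{equation}
Real algebraic sets have finite stratifications by real analytic submanifolds \cite[Chapter 9]{BCR}. As $\Sigma$ is real algebraic and has empty interior in $X$, it is a real analytic curve outside a finite set $\Sigma_0$.

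For $y\in\Sigma$, the harmonic function $\re(1-\langle\nu(\cdot),\nu(y)\rangle)$ vanishes at $y$ and is positive on $M$ outside a finite set. It is a local barrier at $y$, so the Dirichlet problem is solvable on each component of $\Omega$. For $x\in\Omega$, let $\omega_x$ be the harmonic measure of the component containing $x$, regarded as a measure on $\Sigma$. Then $\nu_*\omega_x$ is a representing measure for $\nu(x)$. In particular, $\omega_x$ has no atoms.

\begin{proof}[Proof of Theorem \ref{main}]
The implication (a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). Representing measures are unique if $n=1$, so let $n\ge2$. Let $\mu$ be a representing measure for $\lambda$ carried by $Z\cap\partial\BB_n$. Let $\cK$ be the closure of $\{\bar p:p\in\CC[z]\}$ in $L^2(\mu)$, and let $C_i^*$ be multiplication by $\bar z_i$ on $\cK$. Then $C$ is a coisometry in $\cV$, and it is annihilated by the homogeneous polynomial $z_1z_2-z_2z_1$. Since $\langle C_i1,\bar p\rangle=\lambda_ip(\lambda)=\lambda_i\langle1,\bar p\rangle$, we have $C_i1=\lambda_i1$. The space $\cK$ is infinite-dimensional, for otherwise each $z_i$ would satisfy a polynomial equation $\mu$-almost everywhere, and $\mu$ would have atoms.

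So Lemma \ref{examples} applies with $\xi=1$. The moments $\langle C_\alpha C_\beta^*1,1\rangle=\int z_\alpha\bar z_\beta\,d\mu$ determine $\mu$. If (c) fails, some $\lambda$ has a whole segment of representing measures, and we obtain the continuum of tuples described in the theorem. In particular, (b) fails.

(c)$\Rightarrow$(d). Suppose that an irreducible component of $Z$ of dimension at least two contains a point $\lambda\in\BB_n$. Cutting it with hyperplanes through $\lambda$, we find two distinct irreducible curves in $Z$ through $\lambda$. Each carries a representing measure for $\lambda$. These measures are different, because they have no atoms and the curves meet in a finite set. This contradicts (c). Hence $Z\cap\BB_n$ consists of $W\cap\BB_n$ and finitely many isolated points, where $W$ is the union of the one-dimensional irreducible components of $Z$. We use the notation above for this $W$.

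Fix a component $\Omega_1$ of $\Omega$ and a point $x\in\Omega_1$. For $u\in C_{\mathbb R}(\Sigma)$, put $\tilde u(y)=\int u\,d\omega_y$, $y\in\Omega_1$. Let $\ell$ be a real linear functional on the real harmonic functions on $\Omega_1$, continuous for locally uniform convergence. We claim that
\begin{equation}\label{claim}
\ell(\re p\circ\nu)=0\ \text{ for all }p\in\CC[z]\quad\Longrightarrow\quad\ell(\tilde u)=0\ \text{ for all }u\in C_{\mathbb R}(\Sigma).
\end{equation}
Indeed, Harnack's inequality gives $|\ell(\tilde u)|\le\text{const}\int|u|\,d\omega_x$. So $\ell(\tilde u)=\int uw\,d\omega_x$ for a bounded real function $w$. For small $\varepsilon>0$, both $\omega_x$ and $(1+\varepsilon w)\omega_x$ are mapped by $\nu_*$ to representing measures for $\nu(x)$. By (c) and the injectivity of $\nu_*$ on atomless measures, $w\omega_x=0$. This proves \eqref{claim}.

By the Weierstrass theorem for open Riemann surfaces \cite[\S26]{Fo}, there is a holomorphic function $g$ on $X$ with a simple zero at $x$ and no other zero. If $y\in\Omega$ and $\nu(y)=\nu(x)$, then (c) gives $\omega_y=\omega_x$. Thus $g(y)=g(x)=0$, and $y=x$. If $d\nu(x)=0$, then \eqref{claim}, applied to the directional derivatives at $x$ and to $u=\re g$, gives $dg(x)=0$, which is false. Since $\Omega_1$ and $x$ are arbitrary, $\nu:\Omega\to\BB_n$ is a proper injective immersion. So it is an embedding with image $W\cap\BB_n$.

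Finally, apply \eqref{claim} to the periods $\ell(h)=\int_\gamma{*dh}$ along closed curves $\gamma$ in $\Omega_1$, with $u=\log|g|$. We find that $\tilde u=\re F$ for a holomorphic function $F$ on $\Omega_1$. The modulus of $\varphi=ge^{-F}$ tends to $1$ at $\partial\Omega_1$, so $\varphi$ is a proper map from $\Omega_1$ to $\DD$. It has exactly one zero, and this zero is simple. Thus $\varphi$ has degree one and is biholomorphic.

(d)$\Rightarrow$(e). Let $\sigma$ be a real measure on $Z\cap\partial\BB_n$ which annihilates $\CC[z]$. We have to show that $\sigma=0$.

Let $Z'$ be an irreducible component of $Z$ of dimension at least two. By (d), it does not meet $\BB_n$. A real analytic arc $\gamma$ in $Z'\cap\partial\BB_n$ extends holomorphically near $0\in\CC$, with values in $Z'$. Then $|\gamma|^2$ has a local minimum at $0$, which gives $\langle\gamma'(0),\gamma(0)\rangle=0$. So $Z'\cap\partial\BB_n$ is a finite union of points and complex-tangential real analytic submanifolds of the sphere. The image of a compact set under a complex-tangential $C^1$ map into $\partial\BB_n$ is a peak interpolation set for the ball algebra, and such sets are null for the total variation of every annihilating measure \cite[Sections 10.1 and 10.5]{Ru}. Therefore $|\sigma|(Z')=0$.

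As $\sigma$ has no atoms, it is carried by the union $W$ of the one-dimensional components of $Z$. Write $\sigma=\nu_*\tilde\sigma$, where $\tilde\sigma$ is a real atomless measure on $\Sigma$. We claim that
\begin{equation}\label{annih}
\int g\,d\tilde\sigma=0
\end{equation}
for every bounded continuous function $g$ on $M\setminus\Sigma_0$ which is holomorphic on $\Omega$.

By (d), the finite set $Y=\operatorname{Sing}W\cup\nu(\Sigma_0)$ does not meet $\BB_n$. For $a\in Y$, the function $\ell_a(z)=1-\langle z,a\rangle/|a|^2$ vanishes at $a$, has nonnegative real part on $\overline\BB_n$, and has no zero in $\overline\BB_n\setminus\{a\}$. By the Nullstellensatz, $\prod_{a\in Y}\ell_a^m\in\mathfrak c$ for some $m\ge1$. For $\varepsilon>0$, put
$$
h_\varepsilon=\prod_{a\in Y}\Big(\frac{\ell_a\circ\nu}{\varepsilon+\ell_a\circ\nu}\Big)^m .
$$
Each $(\varepsilon+\ell_a)^{-1}$ is a uniform limit of polynomials on $\overline\BB_n$. By the definition of $\mathfrak c$, the measure $h_\varepsilon\tilde\sigma$ annihilates $\CC[X]$. By \eqref{bishop}, it annihilates $A(M)$. If $g$ is as in the claim, then $h_\varepsilon g\in A(M)$, because $h_\varepsilon$ vanishes on $\Sigma_0$. Hence $\int h_\varepsilon^2g\,d\tilde\sigma=0$. On $M$ we have $|h_\varepsilon|\le1$, and $h_\varepsilon\to1$ outside a finite set as $\varepsilon\to0$. This proves \eqref{annih}.

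Each point of $\Sigma\setminus\Sigma_0$ is the center of a holomorphic coordinate disc, disjoint from $\Sigma_0$, in which $\Sigma$ is a diameter. Each open half-disc lies in $\Omega$ or in $X\setminus M$. At most one of them lies in $\Omega$, since $\Omega$ is the interior of $M$.

Let $\Omega_1$ be a component of $\Omega$, and put $\Sigma_1=\partial\Omega_1\setminus\Sigma_0$. The local description shows that $\Omega_1\cup\Sigma_1$ is open and closed in $M\setminus\Sigma_0$. By (d), there is a biholomorphic map $\varphi:\Omega_1\to\DD$. Since $|\varphi|\to1$ at $\partial\Omega_1$, it extends across $\Sigma_1$ by Schwarz reflection, and $|\varphi|>1$ on the outer side. The extension is injective on $\Sigma_1$. Indeed, if two points had the same image, the open images of small disjoint neighborhoods of them would share a point of $\DD$, contrary to the injectivity of $\varphi$ on $\Omega_1$.

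For $k\ge0$, apply \eqref{annih} to the function equal to $\varphi^k$ on $\Omega_1\cup\Sigma_1$ and to $0$ elsewhere. We see that the real measure $\varphi_*(\tilde\sigma|_{\Sigma_1})$ on the unit circle annihilates all $z^k$, $k\geq0$. So it is zero, and by injectivity $\tilde\sigma|_{\Sigma_1}=0$. This holds for each of the countably many components of $\Omega$.

The remaining points of $\Sigma\setminus\Sigma_0$ are those with both half-discs outside $M$. They form a relatively open subset of $M$, and \eqref{annih} applies to every continuous function with compact support in this subset. Hence $\tilde\sigma$ vanishes there too, and $\sigma=0$.

(e)$\Rightarrow$(a). Let $C\in\cV$ be a coisometry on $\cK$. Take $N$ as in Athavale's theorem, and restrict it to its smallest reducing subspace containing $\cK$. For $p\in\mathfrak a$, the kernel of $p(N)^*$ reduces $N$ and contains $\cK$, so $p(N)=0$. The joint spectrum of $N$ therefore lies in $Z\cap\partial\BB_n$. By (e), $N_\alpha N_\beta^*$ is a norm limit of operators $p(N)+q(N)^*$. Compressing to $\cK$, we see that $C_\alpha C_\beta^*$ is a norm limit of operators $p(C)+q(C)^*$. Proposition \ref{dirichlet} now gives (a).
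\end{proof}

\begin{remark}
The answer depends only on the radical of $\mathfrak a$, although the class $\cV$ depends on $\mathfrak a$ itself. Condition (d) holds for the ideal generated by $(z_2-p(z_1))^k$ in $\CC[z_1,z_2]$, for any polynomial $p$ and any $k\ge1$, since the components of $\{t\in\CC:|t|^2+|p(t)|^2<1\}$ are simply connected by the maximum principle. It fails for $\mathfrak a=\{0\}$ when $n\ge2$, for the node $z_1z_2=0$, for the cusp $z_1^2=z_2^3$, and for the curves $z_1z_2=c$ with $0<|c|<\frac12$, which meet the ball in an annulus.

If $n\geq2$ and $Z\cap\BB_n$ contains a disc, then Lemma \ref{examples}, applied to harmonic measure, gives irreducible members of $\cV_0$ which are not c.n.c. So in these cases (a) classifies a strictly larger class than the theorem of \cite{Po-II}.
\end{remark}

\section{Homogeneous noncommutative varieties}

In this section, the operators are not assumed to commute, but the constraints are homogeneous.

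\begin{theorem}\label{homog}
Let $\cV$ be defined by a set $\cP$ of homogeneous noncommutative polynomials. Then each of the statements {\rm(a)} and {\rm(b)} of Theorem \ref{main} is equivalent to the following one.
\begin{enumerate}
\item[(f)] There is a unit vector $\zeta\in\CC^n$ such that every coisometry in $\cV$ has the form $[\zeta_1V,\ldots,\zeta_nV]$ for a single operator $V$.
\end{enumerate}
If {\rm(f)} fails, then the last conclusion of Theorem \ref{main} holds.
\end{theorem}

\begin{proof}
Assume (f), and let $C\in\cV$ be a coisometry. Then $V=\sum_i\bar\zeta_iC_i$ and $VV^*=I$. So $C_\alpha C_\beta^*$ is a scalar multiple of a power of $V$ or of $V^*$. Proposition \ref{dirichlet} gives (a), and (a) implies (b).

Assume that (f) fails. Then $n\ge2$, and $\cV$ contains a coisometry on a nonzero space. It is enough to construct the continuum of tuples. If $\cP\subseteq\{0\}$, we can use the commuting tuples constructed in Theorem \ref{main} for $\mathfrak a=\{0\}$, because their unconstrained characteristic functions coincide by Lemma \ref{examples}. So let $\cP$ contain a nonzero polynomial.

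Consider the matrices $[\langle C_iC_k^*x,x\rangle]_{i,k}$, where $C\in\cV$ is a coisometry and $x$ is a unit vector. They are positive and have trace one. They form a convex set, since $\cV$ is closed under direct sums. We claim that this set has more than one element.

Suppose that it consists of a single matrix $t$. Then $C_iC_k^*=t_{ik}I$ for every coisometry $C\in\cV$. A unitary change of variables preserves this property, the homogeneity of $\cP$, and the failure of (f). So we may assume that $t=\operatorname{diag}(t_1,\ldots,t_n)$ with $t_1>0$. For $p=\sum_{|\alpha|=d}a_\alpha z_\alpha\in\cP$, we get
$$
0=p(C)p(C)^*=\sum_{|\alpha|=d}|a_\alpha|^2t_\alpha I,
$$
where $t_\alpha$ is the product of the $t_i$ along $\alpha$. Hence the coefficient of $z_1^d$ in $p$ is zero. It follows that the scalar coisometry $[1,0,\ldots,0]$ belongs to $\cV$, so $t=\operatorname{diag}(1,0,\ldots,0)$. But then $C_2=\cdots=C_n=0$ for every coisometry in $\cV$, and (f) holds. This contradiction proves the claim.

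Given $C$ and $x$ as above, let $U$ be the unilateral shift on $\ell^2$, with basis $\delta_0,\delta_1,\ldots$. Let $\widehat C_i^*$ be the restriction of $C_i^*\otimes U$ to the space
$$
\cK=\bigvee_\alpha C_\alpha^*x\otimes\delta_{|\alpha|},
$$
and put $\xi=x\otimes\delta_0$. Then $\widehat C$ is a coisometry, and it belongs to $\cV$ by homogeneity. The space $\cK$ is infinite-dimensional, since $\sum_{|\alpha|=d}\|C_\alpha^*x\|^2=1$ for all $d$. Moreover, $\widehat C_i\xi=0$ and $\langle\widehat C_i\widehat C_k^*\xi,\xi\rangle=\langle C_iC_k^*x,x\rangle$. Lemma \ref{examples}, with $\lambda=0$, now gives the required continuum.
\end{proof}

\begin{remark}
For $n\ge2$, the class of $q$-commuting row contractions contains the scalar coisometries $[1,0,\ldots,0]$ and $[0,1,0,\ldots,0]$. So (f) fails for every choice of the parameters.

Now let $n=2$, and impose the two constraints
$$
T_1T_2=qT_2T_1,\qquad T_2^2=0 .
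$$
Then the characteristic function is a complete unitary invariant on $\cV_0$ if and only if $|q|\ge1$. To see this, let $C\in\cV$ be a coisometry and put $V_i=C_i^*$. We have $V_2V_1^k=\bar q^{\,k}V_1^kV_2$ and $V_2V_1^kV_2=0$. The second relation gives $\|V_1^kV_2x\|=\|V_2x\|$ for all $k$. Hence
$$
\|x\|^2\ge\sum_{k\ge0}\|V_2V_1^kx\|^2=\|V_2x\|^2\sum_{k\ge0}|q|^{2k}.
$$
If $|q|\ge1$, then $C_2=0$ and (f) holds. If $|q|<1$, the linearly independent matrices
$$
C_1=\begin{bmatrix}q&0\\0&1\end{bmatrix},\qquad
C_2=\begin{bmatrix}0&\sqrt{1-|q|^2}\\0&0\end{bmatrix}
$$
form a coisometry in $\cV$, and (f) fails.
\end{remark}

For polynomial constraints which are neither commutative nor homogeneous, Theorem \ref{criterion} still gives a necessary and sufficient condition, but we do not have a geometric form of it.

\begin{thebibliography}{99}

\bibitem{At} A.~Athavale, On the intertwining of joint isometries, {\it J. Operator Theory} {\bf 23} (1990), 339--350.

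\bibitem{BB} J.A.~Ball and V.~Bolotnikov, Canonical transfer-function realization for Schur multipliers on the Drury-Arveson space and models for commuting row contractions, arXiv:1103.1369.

\bibitem{BBF} J.A.~Ball, V.~Bolotnikov, and Q.~Fang, Schur-class multipliers on the Arveson space: de Branges-Rovnyak reproducing kernel spaces and commutative transfer-function realizations, arXiv:math/0610638.

\bibitem{BV} J.A.~Ball and V.~Vinnikov, Lax-Phillips scattering and conservative linear systems: a Cuntz-algebra multidimensional setting, {\it Mem. Amer. Math. Soc.} {\bf 178} (2005), no.~837.

\bibitem{BT} C.~Benhida and D.~Timotin, Characteristic functions for multicontractions and automorphisms of the unit ball, {\it Integral Equations Operator Theory} {\bf 57} (2007), 153--166.

\bibitem{BES} T.~Bhattacharyya, J.~Eschmeier, and J.~Sarkar, On c.n.c.\ commuting contractive tuples, {\it Proc. Indian Acad. Sci. Math. Sci.} {\bf 116} (2006), 299--316.

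\bibitem{Bi} E.~Bishop, Subalgebras of functions on a Riemann surface, {\it Pacific J. Math.} {\bf 8} (1958), 29--50.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, {\it Real Algebraic Geometry}, Springer, 1998.

\bibitem{DK} K.R.~Davidson and E.G.~Katsoulis, Dilation theory, commutant lifting and semicrossed products, {\it Doc. Math.} {\bf 16} (2011), 781--868.

\bibitem{Fo} O.~Forster, {\it Lectures on Riemann Surfaces}, Springer, 1981.

\bibitem{MR} R.T.W.~Martin and A.~Ramanantoanina, A Gleason solution model for row contractions, arXiv:1612.07972.

\bibitem{MS} R.T.W.~Martin and J.~Sampat, A non-commutative de Branges--Rovnyak model for row contractions, arXiv:2601.05211.

\bibitem{Po-charact} G.~Popescu, Characteristic functions for infinite sequences of noncommuting operators, {\it J. Operator Theory} {\bf 22} (1989), 51--71.

\bibitem{Po-von} G.~Popescu, Von Neumann inequality for $(B(H)^n)_1$, {\it Math. Scand.} {\bf 68} (1991), 292--304.

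\bibitem{Po-funct} G.~Popescu, Functional calculus for noncommuting operators, {\it Michigan Math. J.} {\bf 42} (1995), 345--356.

\bibitem{Po-I} G.~Popescu, Operator theory on noncommutative varieties, {\it Indiana Univ. Math. J.} {\bf 55} (2006), 389--442.

\bibitem{Po-II} G.~Popescu, Operator theory on noncommutative varieties II, {\it Proc. Amer. Math. Soc.} {\bf 135} (2007), 2151--2164; arXiv:math/0509242.

\bibitem{Ru} W.~Rudin, {\it Function Theory in the Unit Ball of $\CC^n$}, Springer, 1980.

\bibitem{SzF} B.~Sz.-Nagy and C.~Foia\c s, {\it Harmonic Analysis of Operators on Hilbert Space}, North-Holland, 1970.

\bibitem{We} J.~Wermer, Dirichlet algebras, {\it Duke Math. J.} {\bf 27} (1960), 373--381.

\end{thebibliography}

\end{document}
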